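\documentclass[centertags,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}

\title{Rational functions of prime power degree\\ with prescribed branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an existence theorem for rational functions of prime power degree with prescribed ramification, whose hypothesis involves only the number of points in each fiber. As an application we determine exactly how many simple branch points guarantee existence in these degrees, and we prove Zheng's conjecture for rational functions of degree $p^s$ up to an additive constant $\max(0,p-3)$.
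\end{abstract}

\section*{Introduction}

Let $f\in\CC(x)$ be a rational function of degree $d\geq2$ with branch points $y_1,\ldots,y_r$. The local degrees above $y_i$ form a partition $\lambda_i\neq(1^d)$ of $d$. We write $n_i$ for its number of parts and $v_i=v(\lambda_i):=d-n_i$ for its \emph{defect}. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
   v_1+\cdots+v_r=2d-2.
\end{equation}
By a \emph{branch datum} of degree $d$ we mean any tuple of partitions $\lambda_i\neq(1^d)$ satisfying \eqref{RH}. It is \emph{realizable} if it comes from a rational function. To decide which data are realizable is the genus zero case of the \emph{Hurwitz existence problem} \cite{Hurwitz}; see \cite{Petronio} for a survey.

The answer is known if some $\lambda_i$ has at most two parts (\cite{Thom}, \cite{Pakovich}), and for $r=3$, $d\leq31$ by computer \cite{Wang}. Edmonds, Kulkarni and Stong \cite{EKS} found nonrealizable data in every composite degree and conjectured that there are none in prime degree. This was recently proved, in all genera, by Song, Wen and Zhang \cite{SWZ}. Their proof rests on the lifting theorem of Wewers \cite{Wewers}, which applies to groups whose order is divisible by $p$ only once. It therefore does not reach degree $p^2$.

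For composite $d\neq4$ there is a conjecture of Zheng (\cite{Zheng}, see also \cite{Wei}, Conjecture 1.1). If $p$ is the smallest prime factor of $d$, it predicts that every datum with
\[
    r\;\geq\; d/p+2
\]
is realizable. Bara\'nski \cite{Baranski} proved realizability for $r\geq d$. Wei \cite{Wei} proved it for $r\geq\min_in_i+2$, which covers the conjecture when some partition has at most $d/p$ parts. Zheng's bound cannot be lowered: there is a nonrealizable datum made of three partitions together with $d/p-2$ \emph{simple} ones, i.e.\ copies of $(2,1^{d-2})$.

\vspace{1ex}
Our main result (Theorem \ref{mainthm}) says that a branch datum of degree $d=p^s$ is realizable as soon as
\begin{equation}\label{ord}
   \sum_{i=1}^r\Big\langle\frac{v_i}{p^j}\Big\rangle\;\geq\;1
   \qquad\text{for } j=1,\ldots,s-1,
\end{equation}
where $\langle\cdot\rangle$ is the fractional part. Nothing is assumed about the sizes of the parts. None of the $s-1$ inequalities can be omitted. For $s=1$ the condition is empty, and we recover the genus zero case of \cite{SWZ}. For $d=p^s$ with $s\geq2$ we deduce the following.
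\begin{itemize}
\item \emph{Three branch points.} A datum with $r=3$ is realizable if the multinomial coefficient $(d-1)!/\prod_i(n_i-1)!$ is prime to $p$ (Corollary \ref{threecor}).
\item \emph{Simple branch points.} A datum with at least $d/p-1$ simple entries is realizable, and this bound is sharp (Theorem \ref{simplethm}). In particular, Zheng's conjecture holds for data with at most three nonsimple entries.
\item \emph{Arbitrary branch points.} Every datum with $r\geq d/p+\max(2,p-1)$ is realizable (Theorem \ref{zhengthm}). For $p\leq3$ this is the conjectured bound. For $d=p^2$ odd it replaces Bara\'nski's bound $d$ by $2\sqrt d-1$.
\end{itemize}
We also find the sharp number of simple branch points for certain degrees with several prime factors (Corollary \ref{mixedcor}). We do not prove Zheng's conjecture in full. For $p\geq5$ a gap of $p-3$ branch points remains in degree $p^s$, most other degrees are not covered, and covers of positive genus are not considered.

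\vspace{1ex}
As in \cite{Wewers} and \cite{SWZ}, the rational function is obtained by lifting an inseparable map, equipped with a differential form, to characteristic zero. But we use neither Galois closures nor stable reduction. Instead, we write polynomials of degree $d=p^s$ in the binomial form $\sum\binom dib_ix^i$ and reduce the coordinates $b_i$ modulo $p$. The main point is that the variety of polynomials with root multiplicities $\lambda$ then has a reduction whose support depends only on the number of parts of $\lambda$. Modulo $p$, the existence problem becomes a square system of linear equations, and \eqref{ord} makes this system nonsingular. Its solution lifts by the familiar dimension count based on Krull's principal ideal theorem.

After some preliminaries in \S\ref{data}, this argument is carried out in \S\ref{loci} and \S\ref{lift}. The applications are in \S\ref{many} and \S\ref{mixed}.

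\section{Branch data}\label{data}

This section collects the facts about permutations that we need, and recalls the example which limits all our results.

\subsection{}
By Riemann's existence theorem, a branch datum $(\lambda_i)$ is realizable if and only if there are permutations $g_i\in S_d$ of cycle type $\lambda_i$ which have product one and generate a transitive group (\cite{EKS}, \S2). The order of the $\lambda_i$ plays no role. The defect of a permutation is that of its cycle type.

\begin{lem}\label{pencil}
Let $\lambda_i=(\lambda_{i,\nu})_\nu\neq(1^d)$, for $i=1,\ldots,r$, be partitions of $d$. Let $L$ be a field of characteristic $0$ and $F,G\in L[x]$ coprime polynomials, with $F$ monic of degree $d$ and $\deg G<d$. Suppose that
\begin{equation}\label{pencileq}
   F-y_iG=\prod_\nu(x-a_{i,\nu})^{\lambda_{i,\nu}},\qquad i=1,\ldots,r,
\end{equation}
with distinct $y_i\in L$ and arbitrary $a_{i,\nu}\in L$. Then $\lambda_1,\ldots,\lambda_r$, together with $2d-2-\sum_iv(\lambda_i)$ simple partitions, form a realizable branch datum.
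\end{lem}

\begin{proof}
Only finitely many elements of $L$ are involved, so we may assume $L=\CC$. The function $F/G$ has degree $d$, and its partition above $y_i$ arises from $\lambda_i$ by merging parts. Consider its monodromy tuple. A cycle of length $a+b$ is the product of a permutation of type $(a,b)$ and a transposition. Hence the entry belonging to $y_i$ is the product of a permutation of type $\lambda_i$ and some transpositions, in such a way that the defects add up. Any other entry, of defect $v$ say, is a product of $v$ transpositions. Substituting these factorizations gives a tuple with product one and total defect $2d-2$. The group it generates contains the original monodromy group and so is transitive.
\end{proof}

\subsection{}
The next two results are used only in the proof of Theorem \ref{zhengthm}.

\begin{prop}[\cite{EKS}, Lemma 4.2]\label{eks}
Let $\lambda,\lambda'$ be partitions of $d$ with $v(\lambda)+v(\lambda')\leq d-1$. Then there are permutations of types $\lambda$ and $\lambda'$ whose product has defect $v(\lambda)+v(\lambda')$.
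\end{prop}

\begin{prop}[\cite{Pakovich}, Theorem 1.1]\label{pak}
A branch datum with at least four entries, one of which has exactly two parts, is realizable.
\end{prop}

\subsection{}
We denote by $\sigma(d)$ the least integer $\sigma\geq0$ such that every branch datum of degree $d$ with at least $\sigma$ simple entries is realizable. The following example is known, see \cite{SongXu} and \cite{Wei}.

\begin{exa}\label{example}
Let $d=Nm$ with $N,m\geq2$. Consider the branch datum consisting of
\[
    (N^m),\qquad (N^m),\qquad (m+1,1^{d-m-1})
\]
and $m-2$ simple partitions. Suppose that it is realized by $f$, with the first two branch points at $0$ and $\infty$. Then $f=g^N$ for a rational function $g$ of degree $m$. Away from their zeros and poles, $f$ and $g$ have the same local degrees, so the local degree $m+1$ cannot occur. Hence the datum is not realizable. In particular,
\begin{equation}\label{lower}
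   \sigma(d)\;\geq\; d/p-1
\end{equation}
for every prime $p$ dividing $d$ (the case $d=p$ being trivial).
\end{exa}

\section{Reduction of coincident root loci}\label{loci}

Fix a prime $p$ and a power $q=p^s$, $s\geq1$. Set $k:=\bar\FF_p$, let $W$ be the ring of Witt vectors over $k$ and $K$ its fraction field. We define a $W$-model of the variety of polynomials of degree $q$ with given root multiplicities, and we determine the points of its special fiber.

\subsection{}
To a point $b=(b_0,\ldots,b_{q-1})$ of $\Aff^q_W$ we attach the monic polynomials
\[
   P_b:=\sum_{j=0}^q\binom qj b_jx^j,\qquad
   Q_b:=\sum_{j=1}^q\binom{q-1}{j-1}b_jx^{j-1},
\]
where $b_q:=1$. They satisfy
\begin{equation}\label{deriv}
    P_b'=q\,Q_b.
\end{equation}
Over $K$, the map $b\mapsto P_b$ identifies $\Aff^q_K$ with the space of monic polynomials of degree $q$. Modulo $p$ we have $\binom qj\equiv0$ for $0<j<q$ and $\binom{q-1}{j-1}\equiv(-1)^{j-1}$. So for $b\in k^q$ we get
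\begin{equation}\label{redP}
    P_b=x^q+b_0,
\end{equation}
and $b\mapsto(b_0,Q_b)$ identifies $\Aff^q_k$ with the space of pairs consisting of a scalar and a monic polynomial of degree $q-1$.

\subsection{}
Let $\lambda=(e_1,\ldots,e_n)$ be a partition of $q$, of defect $v=q-n$. The morphism
\[
   \Aff^n_K\longrightarrow\Aff^q_K,\qquad
   (a_\nu)\longmapsto\prod_\nu(x-a_\nu)^{e_\nu},
\]
is finite, because the roots of a monic polynomial are integral over its coefficients. Its image is thus closed and irreducible, of dimension $n$. We let $X_\lambda\subset\Aff^q_W$ be the closure of this image, with its reduced structure. It is an integral scheme, flat and of finite type over $W$.

The section $b=0$, which corresponds to $x^q$, lies in $X_\lambda$. Hence the special fiber of $X_\lambda$ is not empty. By the dimension formula, the local ring of $X_\lambda$ at a $k$-point has dimension $n+1$. It follows that the special fiber has pure dimension $n$.

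\begin{prop}\label{fiber}
Let $b\in k^q$, and let $t\in k$ be the element with $t^q=-b_0$. Then $b\in X_\lambda(k)$ if and only if $(x-t)^v$ divides $Q_b$.
\end{prop}

\begin{proof}
Let $\Lambda\subset k^q$ be the set of points satisfying the divisibility condition. In the coordinates $(b_0,Q_b)$, it is the image of the morphism
\[
    (t,R)\longmapsto\big(-t^q,\;(x-t)^vR\big),
\]
where $t\in k$ and $R$ runs over the monic polynomials of degree $n-1$. This morphism is finite: $t$ is integral over $k[b_0]$, and $R$ is recovered from $t$ and $Q_b$ by division by a monic polynomial. So $\Lambda$ is closed and irreducible, of dimension $n$. Since $X_\lambda(k)$ is closed and also has dimension $n$, it suffices to prove that $X_\lambda(k)\subset\Lambda$.

Let $b\in X_\lambda(k)$. Let $L$ be an algebraic closure of the function field of $X_\lambda$, and choose a valuation ring $\Oo$ of $L$ which dominates the local ring of $X_\lambda$ at $b$. The coordinate functions define a point $\beta\in\Oo^q$ which reduces to $b$, and
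\[
    P_\beta=\prod_\nu(x-a_\nu)^{e_\nu}
\]
with $a_\nu\in L$. As $P_\beta$ is monic, the $a_\nu$ lie in $\Oo$. By \eqref{redP} the reduction of $P_\beta$ is $(x-t)^q$, so every $a_\nu$ reduces to $t$.

The polynomial $D:=\prod_\nu(x-a_\nu)^{e_\nu-1}$ divides $P_\beta'$. Since $L$ has characteristic $0$, it follows from \eqref{deriv} that $D$ divides $Q_\beta$ in $L[x]$. Both polynomials lie in $\Oo[x]$ and $D$ is monic, so $D$ divides $Q_\beta$ in $\Oo[x]$. Reducing modulo the maximal ideal, we see that $(x-t)^v$ divides $Q_b$.
\end{proof}

\section{Lifting the Frobenius map}\label{lift}

We keep the notation of \S\ref{loci} and fix a branch datum $(\lambda_1,\ldots,\lambda_r)$ of degree $q$. Assuming \eqref{ord}, we realize it by a rational function which reduces to $x^q$.

\subsection{}
For $0\leq j\leq s$, let $S_j$ denote the sum of the least nonnegative residues of $v_1,\ldots,v_r$ modulo $p^j$. By \eqref{RH} we have $S_j\equiv-2\pmod{p^j}$. So for $j\geq1$,
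\begin{equation}\label{dich}
   \text{either}\quad S_j=p^j-2\qquad\text{or}\quad S_j\geq2p^j-2\geq p^j.
\end{equation}

\begin{defn}
The datum $(\lambda_i)$ is called \emph{ordinary} if $S_j\neq p^j-2$ for $j=1,\ldots,s-1$.
\end{defn}

By \eqref{dich}, this is the same as condition \eqref{ord}. The name refers to the following analog of the Hasse invariant:
\[
   H(t_1,\ldots,t_r):=\text{coefficient of $x^{q-1}$ in }
   \prod_i(x-t_i)^{v_i}.
\]

\begin{lem}\label{hasse}
If $(\lambda_i)$ is ordinary, then $H$ is nonzero in $\FF_p[t_1,\ldots,t_r]$.
\end{lem}

\begin{proof}
Write each $v_i$ in base $p$, and regard a digit $c$ in position $j$ as $c$ coins of value $p^j$ which belong to $i$. The coins of value less than $p^j$ have total value $S_j$. We claim that every integer in $[0,S_j]$ can be paid with these coins. This is trivial for $j=0$. Suppose it holds for some $j<s$. Since $S_j\geq p^j-1$, the translates of $[0,S_j]$ by consecutive multiples of $p^j$ leave no integer uncovered between them. So the claim holds for $j+1$.

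As $v_i<q$, we have $S_s=2q-2$. Hence some set of coins has total value $q-1$. Let $u_i$ be the value of those coins in this set which belong to $i$. By Lucas' theorem, $\binom{v_i}{u_i}$ is prime to $p$. The monomial $\prod_it_i^{v_i-u_i}$ occurs in $H$ with coefficient $\pm\prod_i\binom{v_i}{u_i}$, which proves the lemma.
\end{proof}

\begin{thm}\label{mainthm}
Every ordinary branch datum of prime power degree is realizable.
\end{thm}

\subsection{Proof of Theorem \ref{mainthm}}
By Lemma \ref{hasse} we can choose distinct $t_1,\ldots,t_r\in k$ with $H(t_1,\ldots,t_r)\neq0$. Let $y_i\in W$ be a lift of $t_i^q$. Let $M$ be the affine space $\Aff_W^{2q-2}$, with coordinates $\alpha_j,\gamma_j$ for $0<j<q$, and set
\[
   F:=x^q+\sum_{j=1}^{q-1}\binom qj\alpha_jx^j,\qquad
   G:=1+\sum_{j=1}^{q-1}\binom qj\gamma_jx^j.
\]
Then $F-y_iG=P_{\varphi_i}$, where $\varphi_i:M\to\Aff^q_W$ is the morphism
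\[
   \varphi_i:=(-y_i,\;\alpha_1-y_i\gamma_1,\;\ldots,\;\alpha_{q-1}-y_i\gamma_{q-1}).
\]
We consider the closed subscheme
\[
    Z:=\bigcap_{i=1}^r\varphi_i^{-1}(X_{\lambda_i})\;\subset\;M.
\]

\begin{lem}\label{point}
The set $Z(k)$ has exactly one element.
\end{lem}

\begin{proof}
We have $Q_{\varphi_i}=A-y_iC$, with
\[
   A:=x^{q-1}+\sum_{j=1}^{q-1}\binom{q-1}{j-1}\alpha_jx^{j-1},\qquad
   C:=\sum_{j=1}^{q-1}\binom{q-1}{j-1}\gamma_jx^{j-1}.
\]
A point of $M(k)$ is the same as a pair $A,C\in k[x]$, with $A$ monic of degree $q-1$ and $\deg C\leq q-2$. Such a pair is in turn the same as a polynomial
\[
    \Omega:=A-x^qC
\]
of degree at most $2q-2$ in which $x^{q-1}$ has coefficient $1$.

By Proposition \ref{fiber}, the point lies in $Z$ if and only if $(x-t_i)^{v_i}$ divides $A-t_i^qC$ for all $i$. Now
\[
    A-t_i^qC=\Omega+(x-t_i)^qC
\]
and $v_i<q$. So the condition says that $\prod_i(x-t_i)^{v_i}$ divides $\Omega$. This product has degree $2q-2$, by \eqref{RH}. Therefore there is exactly one solution, namely
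\[
    \Omega=H(t_1,\ldots,t_r)^{-1}\prod_i(x-t_i)^{v_i}.\qedhere
\]
\end{proof}

Let $z$ denote the point of Lemma \ref{point}. By means of the graphs of the $\varphi_i$, we identify $Z$ with a closed subscheme of
\[
    Y:=M\times_WX_{\lambda_1}\times_W\cdots\times_WX_{\lambda_r}.
\]
It is defined by $rq$ equations, which equate the $q$ coordinates on $X_{\lambda_i}$ with those of $\varphi_i$. The scheme $Y$ is flat over $W$, and its special fiber has pure dimension
\[
    2q-2+\sum_i(q-v_i)=rq.
\]
Hence $\dim\Oo_{Y,z}=rq+1$, and Krull's theorem gives $\dim\Oo_{Z,z}\geq1$. On the other hand, $\Oo_{Z,z}/p\Oo_{Z,z}$ has dimension $0$, by Lemma \ref{point}. So $\Oo_{Z,z}$ has a prime ideal which does not contain $p$.

Let $L$ be an algebraic closure of the residue field of this prime ideal. It is an extension of $K$. By the definition of $Z$, the images of $F$ and $G$ in $L[x]$ satisfy \eqref{pencileq} for suitable $a_{i,\nu}\in L$. At the point $z$ we have $F=x^q$ and $G=1$. Therefore the resultant of $F$ and $G$ is a unit in $\Oo_{Z,z}$, and $F,G$ are coprime in $L[x]$. The theorem now follows from Lemma \ref{pencil}. \qed

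\begin{rem}
The form $\Omega\,dx$ is the reduction of $q^{-1}d(F/G)$. It plays the part which the deformation datum plays in \cite{Wewers} and \cite{SWZ}. Proposition \ref{fiber} takes the place of the construction of tail covers in \cite{SWZ}.
\end{rem}

\begin{rem}
Let $1\leq j<s$, and take $d=q$, $m=p^j$ in Example \ref{example}. For this datum we have $S_l=p^j-2$ if $1\leq l\leq j$, and $S_l=2p^l-2$ if $j<l\leq s$. So it satisfies all the inequalities \eqref{ord} except the $j$th one, and it is not realizable.
\end{rem}

\subsection{}
For three branch points, \eqref{RH} says that $\sum_i(n_i-1)=q-1$.

\begin{cor}\label{threecor}
A branch datum $(\lambda_1,\lambda_2,\lambda_3)$ of degree $q=p^s$ is realizable if the integer
\[
    \frac{(q-1)!}{(n_1-1)!\,(n_2-1)!\,(n_3-1)!}
\]
is prime to $p$.
\end{cor}

\begin{proof}
By Kummer's theorem, no carry occurs when the numbers $n_i-1$ are added in base $p$. So for $j\leq s$, their residues modulo $p^j$ add up to $p^j-1$. Since $v_i+(n_i-1)=q-1$, the residues of $v_i$ and $n_i-1$ also add up to $p^j-1$. Hence $S_j=2p^j-2$, and Theorem \ref{mainthm} applies.
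\end{proof}

For instance, if $p\equiv1\pmod3$ then any three partitions of $q$ with $(q+2)/3$ parts each form a realizable datum.

\section{Many branch points}\label{many}

We now apply Theorem \ref{mainthm} to Zheng's conjecture. Throughout this section, $q=p^s$ with $s\geq1$.

\subsection{}
For simple branch points we get an exact answer.

\begin{thm}\label{simplethm}
We have $\sigma(q)=q/p-1$.
\end{thm}

\begin{proof}
If a datum has at least $q/p-1$ simple entries, then $S_j\geq q/p-1>p^j-2$ for $1\leq j<s$. So it is ordinary, and hence realizable. The opposite inequality is \eqref{lower}.
\end{proof}

\subsection{}
In a datum which is not ordinary, few defects can fail to be divisible by $p^j$. If there are many branch points, this allows a reduction to Laurent polynomials.

\begin{thm}\label{zhengthm}
A branch datum of degree $q=p^s$ with
\[
    r\;\geq\;q/p+\max(2,p-1)
\]
entries is realizable.
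\end{thm}

\begin{proof}
By Theorem \ref{mainthm} we may assume that $S_j=p^j-2$ for some $j$ with $1\leq j<s$. Set $m:=p^j$ and $N:=q/m$, and let $I$ be the set of indices $i$ such that $m$ divides $v_i$. Each index outside $I$ contributes at least $1$ to $S_j$, so
\begin{equation}\label{sizeI}
    |I|\;\geq\;r-m+2.
\end{equation}
Since $m+N\leq p+q/p$, our hypothesis gives $|I|\geq N+1$. For $i\in I$ set $u_i:=v_i/m$. By \eqref{RH},
\begin{equation}\label{sumu}
    1\leq u_i<N,\qquad \sum_{i\in I}u_i\leq2N-1.
\end{equation}
If $N=2$, then $p=2$ and $m=q/2$, and \eqref{sizeI} gives $|I|\geq4$. This contradicts \eqref{sumu}. Therefore $N\geq3$.

Choose $i_0\in I$ with $u_{i_0}$ maximal. Among any $N$ integers there is a nonempty subfamily whose sum is divisible by $N$ (compare partial sums). In view of \eqref{sumu}, we thus find $J\subset I\setminus\{i_0\}$ with $\sum_{i\in J}u_i=N$. Clearly $|J|\geq2$. If $|J|=2$, then $u_{i_0}\geq N/2$, and so
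\[
    \sum_{i\in I}u_i\;\geq\;N+N/2+(N-2)\;>\;2N-1,
\]
contrary to \eqref{sumu}. We conclude that $|J|\geq3$.

The partitions $\lambda_i$ with $i\in J$ have total defect $q$, and the others have total defect $q-2$. Applying Proposition \ref{eks} repeatedly, we find permutations $g_i$ of type $\lambda_i$, for $i\notin J$, whose product has defect $q-2$. Its cycle type $\mu$ has exactly two parts. By Proposition \ref{pak}, the branch datum consisting of $\mu$ and the $\lambda_i$, $i\in J$, is realized by a transitive tuple with product one. In this tuple we replace the entry of type $\mu$ by a suitable simultaneous conjugate of $(g_i)_{i\notin J}$. The new tuple has product one, is transitive, and realizes $(\lambda_1,\ldots,\lambda_r)$.
\end{proof}

\begin{cor}
Zheng's conjecture holds for rational functions of degree $2^s$ and $3^s$.
\end{cor}

\begin{prob}
Let $p\geq5$. Is every branch datum of degree $q$ which is not ordinary and has $q/p+2\leq r\leq q/p+p-2$ realizable? For rational functions of prime power degree, this is all that remains of Zheng's conjecture.
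\end{prob}

\section{Degrees with several prime factors}\label{mixed}

In this last section we extend Theorem \ref{simplethm} to some degrees which are not prime powers. The map $x^q$ is replaced by the $q$th power of a tamely ramified rational function. We use the usual coefficients of polynomials as coordinates, and the notation $p,q,k,W$ of \S\ref{loci}.

\subsection{}
Let $d$ be a multiple of $p$. Fix partitions $\lambda_1,\ldots,\lambda_r$ of $d$ and elements $y_1,\ldots,y_r\in W$ which are distinct modulo $p$. Let $T$ be the $W$-scheme of tuples $(F,G,(a_{i,\nu}))$ satisfying \eqref{pencileq}, where $F$ is monic of degree $d$, $\deg G<d$, and the resultant of $F$ and $G$ is invertible. It is defined by $rd$ equations in an open subscheme of $\Aff_W^{2d+\sum n_i}$. Hence
\begin{equation}\label{krull}
    \dim\Oo_{T,z}\;\geq\;2d+1-\sum_iv_i\qquad\text{for all }z\in T(k).
\end{equation}

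\begin{lem}\label{dimlem}
The special fiber of $T$ has dimension at most
\[
    \max\Big(2d/p,\;2d-\sum_iv_i\Big).
\]
\end{lem}

\begin{proof}
Let $(F,G,(a_{i,\nu}))$ be the generic point of an irreducible component of the special fiber. The $a_{i,\nu}$ are algebraic over the field generated over $k$ by the coefficients of $F$ and $G$. Suppose first that $F'G-FG'=0$. Since $F$ and $G$ are coprime, we get $F'=G'=0$. So $F$ and $G$ are polynomials in $x^p$, and the component has dimension at most $2d/p$.

Now suppose that $F'G-FG'\neq0$. The polynomials $A_i:=F-y_iG$ are pairwise coprime. Let $c$ run over their distinct roots, let $e_c$ be the multiplicity of $c$, and let $q_c$ be the largest power of $p$ dividing $e_c$. We call $c$ wild if $q_c>1$ and tame otherwise, and we denote by $w$ the number of wild roots. Let $L$ be the field generated over $k$ by the coefficients of $F$ and $G$ and the elements $c^{q_c}$. As $k$ is perfect, the dimension of the component equals $\dim_L\mathrm{Der}_k(L)$. Set
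\[
   \Delta:=\prod_{c\text{ tame}}(x-c)^{e_c-1}\prod_{c\text{ wild}}(x-c)^{e_c}\;\in L[x].
\]
Then $\deg\Delta=w+\sum_c(e_c-1)\geq w+\sum_iv_i$. Also, $\Delta$ divides the nonzero polynomial $F'G-FG'=A_i'G-A_iG'$, so $\deg\Delta\leq2d-2$.

Let $V\subset\mathrm{Der}_k(L)$ be the subspace of derivations which kill $c^{q_c}$ for all wild $c$. It has codimension at most $w$. We let $\delta\in V$ act on the coefficients of polynomials, and we put
\[
    \Theta(\delta):=G\,\delta F-F\,\delta G=G\,\delta A_i-A_i\,\delta G.
\]
Writing $A_i$ as the product of the factors $(x^{q_c}-c^{q_c})^{e_c/q_c}$, we find
\begin{equation}\label{logder}
    \frac{\delta A_i}{A_i}=-\sum_c\frac{e_c\,\delta c}{x-c},
\end{equation}
where the sum is over the tame roots of $A_i$. Hence $\Theta(\delta)$ is a multiple of $\Delta$, of degree at most $2d-1$.

The $L$-linear map $\Theta$ is injective. Indeed, if $\Theta(\delta)=0$ then $F$ divides $\delta F$, which has degree less than $d$. So $\delta F=\delta G=0$, and \eqref{logder} shows that $\delta c=0$ for all tame $c$. Thus $\delta$ kills all the generators of $L$. It follows that
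\[
   \dim_L\mathrm{Der}_k(L)\;\leq\;w+2d-\deg\Delta\;\leq\;2d-\sum_iv_i.\qedhere
\]
\end{proof}

\subsection{}
It remains to produce a $k$-point of $T$.

\begin{thm}\label{mixedthm}
Let $d=mq$, with $q=p^s$, $s\geq1$ and $2\leq m<p$. Then
\[
    \sigma(d)\;\leq\;\max\big(2d/p-2,\;q(\sigma(m)+1)-1\big).
\]
\end{thm}

\begin{proof}
Consider a branch datum of degree $d$ with nonsimple entries $\lambda_1,\ldots,\lambda_r$ and $h$ simple entries, where $h$ is at least the stated bound. Then $\sum_iv_i=2d-2-h$.

Any $q$ integers have a nonempty subfamily with sum divisible by $q$. So we can distribute the parts of $\lambda_i$ into blocks, each having at most $q$ parts and a sum divisible by $q$. Dividing the block sums by $q$, we obtain a partition $\mu_i$ of $m$ with at least $n_i/q$ parts. Thus $v(\mu_i)\leq v_i/q$, and
\[
    h':=2m-2-\sum_iv(\mu_i)\;\geq\;\frac{h+2}q-2\;>\;\sigma(m)-1.
\]
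Therefore the $\mu_i\neq(1^m)$, together with $h'$ simple partitions, form a realizable datum of degree $m$.

Since $m<p$, the monodromy group of a realization has order prime to $p$. By Grothendieck's theorem (\cite{SGA1}, Expos\'e XIII, Corollaire 2.12), the maximal prime-to-$p$ quotient of the fundamental group of a punctured projective line over $k$ has the same presentation by inertia generators as over $\CC$. So the datum is also realized by a connected tame cover of $\PP^1_k$, and we may choose all its branch points in $k$. This cover has genus zero. In a suitable coordinate it is given by a quotient $F_0/G_0$ of coprime polynomials, with $F_0$ monic of degree $m$ and $\deg G_0<m$. We obtain distinct $t_1,\ldots,t_r\in k$ such that the roots of $F_0-t_iG_0$ have multiplicities $\mu_i$. (If $\mu_i=(1^m)$, we take for $t_i$ a point which is not a branch point.)

Let $y_i\in W$ lift $t_i^q$. The roots of $F_0-t_iG_0$ correspond to the blocks of $\lambda_i$. Let $a_{i,\nu}$ be the root corresponding to the block which contains the $\nu$th part. Then
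\[
    z:=(F_0^q,\,G_0^q,\,(a_{i,\nu}))
\]
is a $k$-point of $T$. By \eqref{krull} we have $\dim\Oo_{T,z}\geq h+3$. By Lemma \ref{dimlem} and the inequality $h\geq2d/p-2$, the special fiber of $T$ has dimension at most $h+2$. Hence $T$ has a point of characteristic $0$, and Lemma \ref{pencil} shows that the given datum is realizable.
\end{proof}

\begin{cor}\label{mixedcor}
Let $m\geq2$ have smallest prime factor $\ell$, and suppose that $\sigma(m)=m/\ell-1$. Let $d=mp^s$ for a prime $p>\max(m,2\ell)$. Then
\[
    \sigma(d)=d/\ell-1.
\]
In particular, this equality holds for $d=\ell^ap^s$, $a\geq1$, whenever $p>\max(\ell^a,2\ell)$.
\end{cor}

\begin{proof}
Theorem \ref{mixedthm} gives $\sigma(d)\leq\max(2d/p-2,\,d/\ell-1)=d/\ell-1$, and \eqref{lower} gives the opposite inequality. The last assertion follows from Theorem \ref{simplethm}, applied to $m=\ell^a$.
\end{proof}

\end{document}
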